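\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}_d^*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hh}{\mathfrak{h}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Rigidity of Parabolic Arcs]{Rigidity of Parabolic Arcs, and Discontinuity of Straightening in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

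\begin{document}

\begin{abstract}
Inou and Mukherjee proved that in even degree, the straightening map from a baby multicorn to the multicorn is discontinuous. They conjectured that in every degree, a parabolic arc is determined up to rotation by the fixed point index along it, and hence that baby multicorns which are not rotates of each other are dynamically distinct. We prove this conjecture. In particular, straightening is discontinuous in every degree, and at every parabolic arc. We also show that the discontinuity cannot be repaired: no continuous map between two such baby multicorns agrees with straightening on the centers of hyperbolic components.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The straightening theorem of Douady and Hubbard \cite{DH} replaces a polynomial-like map by a polynomial. For quadratic-like maps this operation is continuous, which is a key reason why baby Mandelbrot sets are true copies of the Mandelbrot set. Continuity tends to fail once two critical orbits interact. The first example is in \cite{DH}. Epstein (unpublished, see the account in \cite{In1}) and Inou \cite{In1} showed that failure is the rule in the full families of polynomials of degree at least three.

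A much smaller family with interacting critical orbits is formed by the second iterates of the maps $f_c(z)=\overline{z}^d+c$, where $d\geq2$. The connectedness locus $\M$ of these maps is the \emph{multicorn}, called the \emph{Tricorn} when $d=2$. It is invariant under multiplication by $\omega=e^{2\pi i/(d+1)}$, and we call $\omega^lX$ a \emph{rotate} of $X$. The center $c_0$ of a hyperbolic component of odd period determines a \emph{baby multicorn} $\cR(c_0)$, and an injective straightening map $\chi_{c_0}:\cR(c_0)\to\M$. We allow $c_0=0$, for which $\cR(0)=\M$ and $\chi_0$ is the identity. Two baby multicorns are compared by the map
$$\chi_{c_1,c_2}:=\chi_{c_2}^{-1}\circ\chi_{c_1},$$
whose domain contains all hyperbolic components and parabolic arcs of $\cR(c_1)$.

Inou \cite{In3} showed, with computer assistance, that $\chi_{c_0}$ is discontinuous for one baby Tricorn. Inou and Mukherjee \cite[Theorem~1.1]{IM1} proved this for all $c_0\neq0$ when $d$ is even, and treated real cubic polynomials in \cite{IM2}. Building on work of Hubbard and Schleicher \cite{HS}, they showed that umbilical cords land on the real line and its rotates, and wiggle elsewhere. For odd $d$ all cords wiggle, so this method gives no information.

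A second approach is proposed in \cite[\S 8]{IM1}. The boundary of a hyperbolic component of odd period consists of \emph{parabolic arcs} and their endpoints, the \emph{cusps}. An arc $\cC$ is parametrized by the critical Ecalle height $h\in\R$, which straightening preserves. The residue fixed point index of the parabolic cycle is a real-analytic function $\ind_\cC(h)$, and a continuous straightening map would preserve it as well. Inou and Mukherjee used this to distinguish the period $3$ baby Tricorns from the Tricorn. They conjectured \cite[Conjecture~8.2]{IM1} that $\ind_\cC$ always determines $\cC$ up to rotation, so that all baby multicorns are dynamically distinct. Our first two theorems prove this conjecture.

\begin{theorem}[Discontinuity in Every Degree]\label{thm_disc}
Let $d\geq2$, and let $c_1,c_2$ be centers of odd periods of $\M$ that are not rotates of each other. Then $\chi_{c_1,c_2}$ is discontinuous.

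More precisely, let $\cC$ be a parabolic arc on the boundary of the hyperbolic component centered at $c_1$. If the periods of $c_1$ and $c_2$ differ, $\cC$ may be any arc on the boundary of any odd period component in $\cR(c_1)$. Then $\chi_{c_1,c_2}$ is discontinuous at all but a discrete set of the parameters on $\cC$ with index greater than $1$.
\end{theorem}

The index tends to $+\infty$ at both ends of every arc. Thus the case $c_2=0$ extends \cite[Theorem~1.1]{IM1} to all degrees, and to both ends of all parabolic arcs.

\begin{theorem}[Rigidity of Parabolic Arcs]\label{thm_index}
Let $d\geq 2$, and let $\cC_1,\cC_2$ be parabolic arcs of $\M$ of any odd periods. Then $\ind_{\cC_1}\equiv\ind_{\cC_2}$ if and only if $\cC_2$ is a rotate of $\cC_1$.
\end{theorem}

The discontinuities in Theorem~\ref{thm_disc} lie in the interior of $\M$, so one might hope to remove them by modifying the map there. This cannot be done.

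\begin{theorem}[Discontinuity Cannot Be Repaired]\label{thm_centers}
Let $d,c_1,c_2$ be as in Theorem~\ref{thm_disc}. The restriction of $\chi_{c_1,c_2}$ to the centers of hyperbolic components is not uniformly continuous. In particular, no homeomorphism $\cR(c_1)\to\cR(c_2)$ sends every center to the corresponding center.
\end{theorem}

We do not rule out homeomorphisms that ignore the combinatorics; see Section~\ref{sec_question}.

The main idea in the proof of Theorem~\ref{thm_index} is to regard the Ecalle height as a function of the index $\tau$, and to continue this function analytically to a right half-plane. As $\tau\to\infty$ vertically, the double parabolic point of the cusp implodes, and the function converges to a horn map of the cusp polynomial. This horn map determines the cusp, and with it the arc. Implosion of degenerate parabolic points was developed by Oudkerk \cite{Ou}; see also \cite{Zh} for implosion in spaces of cubic polynomials. We prove the estimates we need directly, using a modified Buff form \cite{PZ}.

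For Theorem~\ref{thm_centers}, we attach to each boundary point of the parabolic basin a parameter on the arc, which is a limit of explicit centers. Uniform continuity forces the level sets of two such assignments to match, and a rescaling argument turns this into a conformal conjugacy.

Both proofs follow the general plan of Epstein, \cite{In1} and \cite{IM1}: implosion yields a local analytic conjugacy, which is then made global. For the last step we adapt the method of Inou \cite{In2}. Related local-to-global results are in \cite{BE2,IM1,IM2,LM}.

The paper is organized as follows. Section~\ref{sec_background} collects the known results that we use, and Section~\ref{sec_global} contains the local-to-global principle. We study the unfolding of a cusp in Section~\ref{sec_cusp}, and prove Theorems~\ref{thm_index} and~\ref{thm_disc} in Section~\ref{sec_index}. Sections~\ref{sec_centers} and~\ref{sec_repair}, which are independent of these two, prove Theorem~\ref{thm_centers}.

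\section{Parabolic Arcs, and Straightening Maps}\label{sec_background}

\subsection{Parabolic Arcs and Cusps}\label{sub_arcs}
Let $H$ be a hyperbolic component of odd period $k$, and write $R_c=f_c^{\circ2k}$. By \cite[Theorems~1.2 and~3.2]{MNS}, $\partial H$ is a Jordan curve made of $d+1$ open arcs and $d+1$ cusps. Each $c\in\partial H$ has a parabolic cycle of exact period $k$, and all its other cycles are repelling. The parabolic points are double fixed points of $R_c$ on the arcs, and triple fixed points at the cusps. Distinct arcs are disjoint.

The Fatou component $U\ni c$ and the parabolic point attracting it are called \emph{characteristic}. The domain $U$ is a Jordan domain, and $R_c$ has no critical point on $\partial U$. The map $R_c|_{\partial U}$ is topologically conjugate to $\theta\mapsto m\theta$ on $\R/\Z$, where $m=d^2$ on an arc and $m=d$ at a cusp.

At a cusp, $f_c^{\circ k}$ exchanges the two immediate basins of the characteristic point, because $f_c$ has only one critical orbit. Hence $R_c:U\to U$ is unicritical of degree $d$, with critical value $c$. Any two unicritical parabolic basins of the same degree are conformally conjugate (see \cite[\S 4]{IM1}, \cite{LM}).

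On an arc $\cC$, we normalize the attracting and repelling Fatou coordinates at the characteristic point so that $f_c^{\circ k}$ becomes $w\mapsto\overline w+\frac12$. The imaginary part is then well defined, and is called the \emph{Ecalle height}. The arc has a real-analytic parametrization $h\mapsto c(h)=c_\cC(h)$, $h\in\R$, by the height of the critical value. We write $z(h)$ for the characteristic point, and $\ind_\cC(h)$ for the residue of $dz/(z-R_{c(h)}(z))$ there. This function is real-valued and real-analytic, and tends to $+\infty$ as $h\to\pm\infty$. Where it exceeds $1$, a hyperbolic component of period $2k$ bifurcates from $H$ \cite[\S 3]{HS}.

We also use the following consequence of \cite{MNS}, as summarized in \cite[\S 2.2]{IM1}.

\begin{lemma}[Angles Determine Arcs]\label{lem_angles}
If $k>1$, and the dynamical ray at angle $\vartheta$ lands at the characteristic point of a parameter on $\cC$, then the parameter ray at angle $\vartheta$ accumulates on $\cC$. Thus $\vartheta$ determines $\cC$. The arcs of period $1$ are rotates of each other.
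\end{lemma}

In particular, every arc meets $\partial\M$, and so bounds only one component of odd period.

\subsection{Perturbed Fatou Coordinates}
The next statement is the standard theory of parabolic implosion \cite{Sh}, in the anti-holomorphic form of \cite[\S 4]{HS} and \cite[\S 2]{IM0}.

\begin{lemma}[Passage Through The Gate]\label{lem_gate}
Every point of $\cC$ has a neighborhood $\mathcal N$ with the following property. For $c\in\mathcal N\setminus\overline H$, there are $\ell(c)>0$ and a univalent map $\Psi_c$ on $\{0<\re w<\ell(c)\}$, both continuous in $c$, with $\Psi_c(\overline w+\frac12)=f_c^{\circ k}(\Psi_c(w))$. As $c\to c(h)\in\mathcal N$, we have $\ell(c)\to\infty$, and:
\begin{enumerate}
\item $\Psi_c(w)$ and $\Psi_c(\ell(c)+w)$ converge, locally uniformly on $\{\re w>0\}$ and $\{\re w<0\}$ respectively, to the inverses of an attracting and a repelling Fatou coordinate at $z(h)$;
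\item $\Psi_c(w)\to z(h)$ if $\re w\to\infty$, $\ell(c)-\re w\to\infty$, and $\im w$ stays bounded.
\end{enumerate}
\end{lemma}

\subsection{Straightening Maps}\label{sub_straight}
Let $c_0\neq0$ be a center of odd period $k$. The set $\cR(c_0)$ consists of the $c\in\M$ whose rational lamination contains that of $c_0$. For such $c$, the map $f_c^{\circ k}$ has an anti-polynomial-like restriction of degree $d$ around the critical value, which is hybrid equivalent to $f_{\chi_{c_0}(c)}$. This involves one of $d+1$ markings, which we fix arbitrarily. We need two facts.

\begin{enumerate}
\item[(S1)] $\cR(c_0)$ is compact, and $\chi_{c_0}$ is injective. Every hyperbolic component of period $n$ is the image of one of period $kn$, and centers and multipliers are preserved. For odd $n$, the map $\chi_{c_0}$ is a homeomorphism between the closures of these components, and preserves critical Ecalle heights. See \cite{IK}, \cite[\S\S 5--7]{IM1}.
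\item[(S2)] Suppose that $a_n\to a$ in $\cR(c_0)$, and $\chi_{c_0}(a_n)\to m$. Along a subsequence, the hybrid conjugacies can be chosen to converge uniformly, near the small filled Julia set of $f_a$, to a quasiconformal conjugacy between the renormalization of $f_a$ and $f_m$. See \cite[Chapter~II, \S 7]{DH} and \cite[Lemma~5.13]{IK}; compare the proof of \cite[Corollary~5.3]{In3}.
\end{enumerate}

\section{From Local Conjugacies to Rotations}\label{sec_global}

In this section we show that the dynamics on $\partial U$, together with the conformal structure near one boundary point, determines the parameter. We begin with an algebraic lemma, which takes the place of the Ritt theory used in \cite{IM1}.

Call $\alpha\in\C$ a \emph{totally ramified value} of a polynomial $g$ if all roots of $g-\alpha$ are multiple. These roots account for at least $\frac12\deg g$ zeros of $g'$. So a polynomial has at most one such value. For $f_c^{\circ2k}$ it is $c$, since $f_c^{\circ2k}-c$ is a $d$-th power.

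\begin{lemma}[No Non-trivial Semi-conjugacy]\label{lem_semi}
Let $R=f_c^{\circ2k}$, where $c$ has infinite orbit. Let $\pi,g$ be non-constant polynomials with $R\circ\pi=\pi\circ g$. If $\pi-c$ has a simple zero, then $\deg\pi=1$.
\end{lemma}

\begin{proof}
The polynomial $\pi\circ g-c$ is a $d$-th power. So if $\alpha$ is a zero of $\pi-c$ whose multiplicity is not divisible by $d$, then $\alpha$ is totally ramified for $g$. Hence the simple zero is the only such $\alpha$, and $\deg\pi\equiv1\pmod d$. Suppose that $\deg\pi>1$. Then $\pi$ has a critical point $x_0$ with $\pi(x_0)=c$.

As $\deg g=d^{2k}$ is prime to $\deg\pi$, we have $\C(\pi,g)=\C(z)$. So the map $(\pi,g)$ is injective off a finite set. If $x$ were critical for $\pi$ and $g(x)$ were not, then $g=\pi^{-1}\circ R\circ\pi$ would be a function of $\pi$ near $x$, contradicting this injectivity. Thus $g$ preserves the finite critical set of $\pi$. It follows that $c=\pi(x_0)$ has finite orbit, a contradiction.
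\end{proof}

\begin{proposition}[Local-to-Global Principle]\label{prop_global}
For $\nu=1,2$, let $a_\nu$ be a parabolic parameter of odd period $k_\nu$, possibly a cusp. Let $U_\nu$ be its characteristic component, and $R_\nu=f_{a_\nu}^{\circ2k_\nu}$. Let $\psi:\partial U_1\to\partial U_2$ be a homeomorphism conjugating $R_1$ to $R_2$. Suppose that near some point of $\partial U_1$, it is the restriction of a conformal map. Then $\psi(z)=\omega^lz$ and $a_2=\omega^la_1$ for some $l$.
\end{proposition}

\begin{proof}
Every open arc of $\partial U_1$ covers $\partial U_1$ under some iterate of $R_1$, and there are no critical points on $\partial U_\nu$. So the formula $\psi=R_2^{\circ n}\circ\psi\circ R_1^{-n}$ extends $\psi$ to a conformal germ at every $x\in\partial U_1$. This germ is unique. Let $\Gamma(x)$ be the germ of its graph.

The irreducible germs of analytic curves in $\C^2$ form a disjoint union of Riemann surfaces, with charts given by normalization. The Jordan curve $\Gamma=\Gamma(\partial U_1)$ lies in one component $X$. The map $R_1\times R_2$ induces a holomorphic map $g:X\to X$, whose fibers have at most $\deg R_1\deg R_2$ points. The projections $\pi_\nu:X\to\C$ satisfy $R_\nu\circ\pi_\nu=\pi_\nu\circ g$. They are locally univalent along $\Gamma$, and map $\Gamma$ homeomorphically onto $\partial U_\nu$. Hence $g$ is not injective, and it has both a repelling periodic point and a parabolic fixed point.

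The repelling point shows that $X$ is not hyperbolic, and $X$ is not compact because $\pi_1$ is non-constant. So $X$ is $\C$ or $\C^*$, and $g$ is rational of degree at least two. On $\C^*$ we would have $g(z)=\alpha z^n$, which has no parabolic point. Thus $X=\C$, and $g$ is a polynomial.

We claim that $\pi_\nu$ is a polynomial. Let $K$ be the filled Julia set of $R_\nu$. The closed set $\pi_\nu^{-1}(K)$ is completely invariant under $g$. If it contains a point near $\infty$, it therefore contains the whole equipotential of $g$ through that point. If it were unbounded, $\pi_\nu$ would be bounded on arbitrarily large equipotentials, and hence constant. So $\pi_\nu^{-1}(K)$ is bounded, and the claim follows from Picard's theorem.

By the argument principle, $\pi_\nu$ maps the inside of $\Gamma$ conformally onto $U_\nu$. So $\pi_\nu-a_\nu$ has a simple zero, and $\pi_\nu$ is affine by Lemma~\ref{lem_semi}. Therefore $\psi=\pi_2\circ\pi_1^{-1}$ is an affine conjugacy between $R_1$ and $R_2$.

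Let $N$ be the common degree. Then $R_\nu(z)=z^N+\frac Nd\,\overline{a_\nu}\,z^{N-d}+\cdots$, so $\psi(z)=\zeta z$ with $\zeta^{N-1}=1$. Comparing the coefficients of $z^{N-d}$ gives $\overline{a_2}=\zeta^d\,\overline{a_1}$. Comparing the totally ramified values gives $a_2=\zeta a_1$. As $a_1\neq0$, we get $\zeta^{d+1}=1$.
\end{proof}

\section{Unfolding a Cusp, and Horn Maps}\label{sec_cusp}

Fix an arc $\cC$ of period $k$. Let $c_*=\lim_{h\to+\infty}c(h)$ be its cusp, with characteristic point $z_*$ and characteristic component $U_*$.

\subsection{The Index as a Complex Parameter}
Put $P_{a,b}(z)=(z^d+a)^d+b$, and
$$u=b,\qquad v=P_{a,b}^{\circ(k-1)/2}(a^d+b).$$
For $(a,b)=(\overline c,c)$ we have $P_{a,b}^{\circ k}=R_c$, $u=c$, and $v=f_c^{\circ k}(c)$.

The triples $(a,b,z)$ for which $z$ is a multiple fixed point of $P_{a,b}^{\circ k}$ form an algebraic set. It has dimension at most one, since $P_{0,0}$ has no such point. For large $h$, mark the point of the parabolic cycle of $c(h)$ that is close to $z_*$. The resulting triples lie on one local branch of the algebraic set at $(\overline{c_*},c_*,z_*)$. Parametrize this branch by a small complex number $t$. After translating the marked point to $0$ and rescaling by a constant, $P_{a,b}^{\circ k}$ takes the form
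$$R_t(z)=z+\xi_t(z),\qquad\xi_t(z)=z^2(z-\epsilon)w_t(z),\qquad w_0(0)=1.$$
Here $\epsilon=\epsilon(t)\not\equiv0$ and $w_t$ are holomorphic in $t$, and $\epsilon(0)=0$.

Let $\tau$ be the index of $R_t$ at $0$, and $\lambda$ its multiplier at $\epsilon$. Then $\tau\sim\epsilon^{-2}$ as $t\to0$, and $\tau+1/(1-\lambda)$ is holomorphic at $t=0$. So $\tau$ has a pole at $t=0$, and it is real and tends to $+\infty$ along the arc. Hence there is an inverse branch $t=t(\tau)$ on a half-plane $\{\re\tau>C\}$ that sends $\ind_\cC(h)$ to the parameter of $c(h)$, for large $h$. Replacing $z$ by $-z$ if needed, we may assume that $\epsilon\sim\tau^{-1/2}$, with the principal square root. Enlarging $C$ makes $t$ as small as we like. We set
\begin{equation}\label{eq_T}
T:=\frac{2\pi i}{\log\lambda}=2\pi i\tau+\beta+o(1)\qquad(\tau\to\infty),
\end{equation}
where $\beta$ is a constant.

The map $R_0(z)=z+z^3+\cdots$ has attracting directions $\pm i\R_+$ and repelling directions $\pm\R_+$. Let $\Phi_*$ be the attracting Fatou coordinate on $U_*$ that vanishes at the critical value. Let $\Psi_*$ be the inverse of a repelling Fatou coordinate in the direction $\R_+$, extended to an entire function by $\Psi_*(w+1)=R_0(\Psi_*(w))$.

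\begin{proposition}[The Index Function Determines a Horn Map]\label{prop_horn}
The following hold for large $C$.
\begin{enumerate}
\item For $\re\tau>C$, the points $u,v$ lie in the basin of the parabolic point $0$ of $R_t$. If $\Phi_t$ is an attracting Fatou coordinate, then $\sigma(\tau):=\Phi_t(v)-\Phi_t(u)$ is holomorphic, and
$$\sigma(\ind_\cC(h))=\tfrac12-2ih\qquad\text{for large }h.$$
\item $U_*$ is the immediate basin in the direction $-i\R_+$.
\item For a suitable normalization of $\Psi_*$, and all $\tau$ with $\re\tau>C$, we have $\Psi_*(-2\pi i\tau)\in U_*$, and
$$\lim_{n\to+\infty}\Big(\sigma\Big(\tau-\frac{in}{2\pi}\Big)+n\Big)=\Phi_*\circ\Psi_*(-2\pi i\tau).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Rename $u,v$ as $x^+,x^-$, so that for $t=0$ the point $x^\pm$ lies in the immediate basin in the direction $\pm i\R_+$. Write $x_j^\pm=R_t^{\circ j}(x^\pm)$.

\smallskip\noindent\emph{Step 1: A form that measures time.}
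Consider the Buff form $\xi_t'\,dz/(\xi_t\log(1+\xi_t'))$. Since
$$\xi_t(z+s\xi_t(z))=\xi_t(z)\big(1+s\xi_t'(z)+O(\xi_t(z))\big),$$
its integral over the segment $[z,R_t(z)]$ is $1+\xi_t(z)e_t(z)$, where $e_t(z)$ is holomorphic near $(z,t)=(0,0)$. Subtracting $e_t\,dz$ from it, we obtain a form
\begin{equation}\label{eq_form}
\Omega_t=\frac{\varrho_t(z)\,dz}{z^2(z-\epsilon)}\qquad\text{with}\qquad\int_z^{R_t(z)}\Omega_t=1+O(|\xi_t(z)|^2).
\end{equation}
Here $\varrho_t(z)$ is holomorphic, and $\varrho_0(0)=1$. The residue of $\Omega_t$ at $\epsilon$ is $T/2\pi i$.

\smallskip\noindent\emph{Step 2: Two primitives.}
Slit the plane along $\epsilon\cdot(-\infty,0]$ and $\epsilon\cdot[1,\infty)$. On the slit plane write $1-\epsilon/z=e^s$ with $0<\im s<2\pi$, and put
$$T^0=2\pi i\epsilon^{-2},\qquad W^+=\epsilon^{-2}(1+s-e^s),\qquad W^-=W^+-T^0.$$
Then $dW^\pm=dz/(z^2(z-\epsilon))$, and $T/T^0\to1$ as $t\to0$. Recall that $\zeta+e^\zeta$ maps $\{|\im\zeta|<\pi\}$ conformally onto the complement of the two rays $(-\infty,-1]\pm\pi i$. So $W^+$ is a conformal map onto the complement of the two rays from $0$ and $T^0$ in the direction $iT^0$. For $|z|\geq2|\epsilon|$ and $\pm\im(z/\epsilon)>0$, the series of the logarithm gives
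\begin{equation}\label{eq_W}
W^\pm(z)=-\frac{1+O(\epsilon/z)}{2z^2},\qquad|W^\pm(z)|\leq|z|^{-2}.
\end{equation}

For a large constant $M$, let $V=\{|W^+|>M,\ |W^-|>M\}$. By \eqref{eq_W}, we have $|z|\leq M^{-1/2}$ on $V$ once $C$ is large. The set $W^+(V)$ is the complement of two disks of radius $M$ with the two rays attached. In particular, $V$ is simply connected.

Let $z_0$ be the point of the slit $\epsilon\cdot(1,\infty)$ at which $|W^+|=M$ on the upper side. Let $Z^+$ be the primitive of $\Omega_t$ on $V$ that agrees with $W^+$ at the upper side of $z_0$. Let $Z^-$ be the one that agrees with $W^-$ at the lower side. These two boundary values coincide, and a path in $V$ from the upper to the lower side winds once around $\epsilon$ and not around $0$. Hence
$$Z^+=Z^-+T.$$

From the shape of $W^+(V)$, any $z\in V$ can be joined to the base point of $Z^\pm$ by a path of $|dW^\pm|$-length at most $C_0|W^\pm(z)|$, where $C_0$ is an absolute constant. Also $dZ^\pm/dW^\pm=\varrho_t$ is as close to $1$ as we like. So we can fix $M$ such that, for large $C$,
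\begin{equation}\label{eq_compare}
|Z^\pm-W^\pm|\leq\tfrac1{100}|W^\pm|\qquad\text{on }V.
\end{equation}

Let $\Delta(z)$ be the distance from $W^+(z)$ to the boundary of $W^+(V)$. Cauchy's estimate for the inverse of $W^+$ gives $|\xi_t(z)|=O(1/\Delta(z))$. The segment $[z,R_t(z)]$ has $|dW^+|$-length at most $2$. Therefore, by \eqref{eq_form}, if $\Delta(z)>2$ then
\begin{equation}\label{eq_step}
R_t(z)\in V,\qquad Z^\pm(R_t(z))=Z^\pm(z)+1+O(\Delta(z)^{-2}).
\end{equation}

\smallskip\noindent\emph{Step 3: The critical orbits stay in $V$.}
For $t=0$, the orbit of $x^\pm$ tends to $0$ along $\pm i\R_+$. By \eqref{eq_form}, a fixed primitive of $\Omega_0$ takes the values $j+O(1)$ on it. As $t\to0$, the slits stay within angle $\pi/4+o(1)$ of the real axis, and $|z_0|\to(2M)^{-1/2}$. So there is a constant $B$ with the following property. For every large $j_0$, once $C$ is large enough,
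$$x^\pm_{j_0}\in V,\qquad|Z^\pm(x_{j_0}^\pm)-j_0|\leq B,\qquad\im T\geq j_0.$$

We take $j_0$ much larger than $B$ and $M$, and show by induction that
\begin{equation}\label{eq_induction}
x_j^\pm\in V\quad\text{and}\quad|Z^\pm(x_j^\pm)-j|\leq B+1\qquad\text{for all }j\geq j_0.
\end{equation}
Assume this up to time $j$. Then $Z^\pm(x_j^\pm)$ and $Z^\mp(x_j^\pm)$ are within $B+1$ of $j$ and $j\mp T$ respectively. These two numbers have modulus at least $r_j:=\min(j,|j\mp T|)\geq j_0$. As $\im T>0$, both make an angle of at least $\pi/2$ with $iT$. By \eqref{eq_compare}, the numbers $W^+(x_j^\pm)$ and $W^-(x_j^\pm)$ have modulus at least $0.9\,r_j$, and make an angle of at least $\pi/3$ with $iT^0$. Hence $\Delta(x_j^\pm)\geq r_j/2$. Now \eqref{eq_step} gives $x^\pm_{j+1}\in V$, and
\begin{equation}\label{eq_error}
Z^\pm(x_{j+1}^\pm)-Z^\pm(x_j^\pm)-1=O\big(j^{-2}+|j\mp T|^{-2}\big),
\end{equation}
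with a constant independent of $j_0$ and $\tau$. The sum of these bounds over $j\geq j_0$ is $O(1/j_0)$, which is less than $1$. This completes the induction.

Since $\Delta(x_j^\pm)\to\infty$, we have $\xi_t(x_j^\pm)\to0$. So each orbit converges to $0$ or to $\epsilon$, without hitting these points. The point $\epsilon$ is repelling, because $\im T>0$. Thus both orbits lie in the basin of $0$, and $\sigma$ is holomorphic. The attracting direction at $0$ is close to that of $1/\epsilon$, and so is transverse to the slit. By \eqref{eq_form}, we may take
$$\Phi_t(x^\pm)=\lim_{j\to\infty}\big(Z^+(x_j^\pm)-j\big).$$

For parameters on the arc, it follows that the marked point is the characteristic one. The normalization of Section~\ref{sub_arcs} then gives $\sigma=\frac12-2ih$, which proves (1). By \eqref{eq_induction}, $\Phi_t(x^+)-\Phi_t(x^-)=-T+O(1)$. On the arc, this has negative imaginary part for large $h$, as does $\sigma$. Therefore $x^+=v$ and $x^-=u$, which proves (2).

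\smallskip\noindent\emph{Step 4: The vertical limit.}
Fix $\tau$, put $\varphi=2\pi i\tau+\beta$, and consider the parameters $\tau-in/2\pi$. By \eqref{eq_T}, $T=n+\varphi+o(1)$ as $n\to\infty$. Also $\arg\epsilon\to\pi/4$. So $V$ converges to the union of the two half-disks
$$V_*^\pm=\{|z|<(2M)^{-1/2},\ \pm\im(e^{-i\pi/4}z)>0\}.$$
On $V_*^\pm$, the function $Z^\pm$ converges to a primitive $Z_*^\pm$ of $\Omega_0$ that does not depend on $\tau$. The limits
$$\Phi^\pm=\lim_{j\to\infty}(Z_*^\pm\circ R_0^{\circ j}-j),\qquad\Phi^{\mathrm{rep}}=\lim_{j\to\infty}(Z_*^-\circ R_0^{-j}+j)$$
are Fatou coordinates for $R_0$ in the directions $\pm i\R_+$ and $\R_+$. Let $\Psi$ be the entire extension of $(\Phi^{\mathrm{rep}})^{-1}$.

For fixed $j\in\Z$, \eqref{eq_induction} gives $Z^-(x^+_{n+j})=j+O(1)$. By \eqref{eq_W}, \eqref{eq_compare} and the lower bound on $\Delta$, we can pass to a subsequence along which $x^+_{n+j}\to y_j\in V_*^-$ for all $j\in\Z$. The points $y_j$ form an orbit of $R_0$, with $Z_*^-(y_j)=j+O(1)$. So they tend to $0$ along $\R_+$ as $j\to-\infty$, and along $-i\R_+$ as $j\to+\infty$.

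The errors \eqref{eq_error} at the times whose distance from both $0$ and $n$ is at least $N$ add up to $O(1/N)$, uniformly in $n$. For $x^-$, the same holds for all times $j\geq N$. Consequently,
\begin{align*}
Z^-(x^+_{n-N})+N&=Z^+(x_N^+)-N-(T-n)+O(1/N),\\
\Phi_t(x^+)&=Z^-(x^+_{n+N})-N+(T-n)+O(1/N),\\
\Phi_t(x^-)-n&=Z^-(x_N^-)-N+(T-n)+O(1/N).
\end{align*}
Let $n\to\infty$, and then $N\to\infty$. The first line gives $y_0=\Psi(\Phi^+(x^+)-\beta-2\pi i\tau)$, so $y_0$ does not depend on the subsequence. The other two lines give
$$\sigma(\tau-in/2\pi)+n\longrightarrow\Phi^-(y_0)-\Phi^-(x^-).$$
As $\tau$ varies, the points $y_0$ fill a connected $R_0$-invariant subset of the basin in the direction $-i\R_+$. So they lie in $U_*$. This proves (3), with $\Psi_*(w)=\Psi(w+\Phi^+(x^+)-\beta)$.
\end{proof}

\subsection{Recovering The Arc from The Cusp}

\begin{lemma}[A Persistent Ray]\label{lem_ray}
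There is an angle $\vartheta$, depending only on $c_*$, such that for all large $h$ the dynamical ray of $f_{c(h)}$ at angle $\vartheta$ lands at $z(h)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_horn}(2), the repelling direction $-\R_+$ of $R_0$ is determined by $c_*$ alone. Some $R_0$-invariant dynamical ray lands at $0$ in this direction \cite[\S 18]{Mi}. Let $\vartheta$ be its angle.

In the coordinate $y=-1/z$, the local inverse of $R_t$ is
$$y\mapsto y+(\epsilon+1/y)(1+o(1))\qquad(y\to\infty,\ t\to0).$$
Along the arc, $\arg\epsilon\to0$. So on the region $S=\{\re y>A,\ |\im y|<\re y\}$, for large $A$ and $h$, this map increases $\re y$ by at least $\frac12(|\epsilon|+1/|y|)$. Near the two slanted sides of $S$, it increases $|\im y|$ by at most $o(|\epsilon|+1/|y|)$. Hence it maps $S$ into itself, and all its orbits in $S$ tend to $y=\infty$.

A compact fundamental segment of the ray of $f_{c_*}$ lies in $S$. By continuity of the B\"ottcher coordinates, the same holds for $f_{c(h)}$ when $h$ is large. Pulling this segment back, we see that the ray lands at $z=0$.
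\end{proof}

\section{Rigidity of Arcs, and Discontinuity of Straightening}\label{sec_index}

\begin{proof}[Proof of Theorem~\ref{thm_index}]
The maps $f_c$ and $f_{\omega c}$ are conformally conjugate, so rotates have the same index function.

Conversely, suppose that $\ind_{\cC_1}\equiv\ind_{\cC_2}$. Apply Proposition~\ref{prop_horn} to both arcs. Denote the resulting objects by $\sigma_\nu,\Phi_\nu,\Psi_\nu,U_\nu$, and the return maps of the two cusps by $R_\nu$. By part (1), $\sigma_1(\tau)=\sigma_2(\tau)$ for all large real $\tau$, and hence on a right half-plane. By part (3),
$$\Phi_1\circ\Psi_1=\Phi_2\circ\Psi_2\qquad\text{on a lower half-plane }\mathbb H.$$

Let $\psi:U_1\to U_2$ be the conformal conjugacy between the two unicritical basins. It extends to a homeomorphism of the closures. It matches the critical values, so $\Phi_2\circ\psi=\Phi_1$. Thus $\psi\circ\Psi_1$ and $\Psi_2$ have the same composition with $\Phi_2$ on $\mathbb H$. For $w$ in a small disk in $\mathbb H$ and large $n$, both maps send $w+n$ into an attracting petal on which $\Phi_2$ is injective. By the identity theorem, $\psi\circ\Psi_1=\Psi_2$ on $\mathbb H$.

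Let $\mathcal P$ be the image under $\Psi_1$ of a left half-plane on which both $\Psi_\nu$ are univalent. The conformal map $\eta=\Psi_2\circ\Psi_1^{-1}$ on $\mathcal P$ agrees with $\psi$ on some component $G$ of $\mathcal P\cap U_1$. Since $\mathcal P$ meets the Julia set, there is a point $x\in\mathcal P\cap\partial G$, and it lies on $\partial U_1$. As $U_1$ is a Jordan domain, $x$ has a neighborhood in $\mathcal P$ whose intersection with $U_1$ is connected. This intersection lies in $G$. So $\psi=\eta$ on $\partial U_1$ near $x$.

By Proposition~\ref{prop_global}, the two cusps are rotates of each other. After rotating $\cC_1$, we may assume that they coincide. In particular, the periods are equal. Lemmas~\ref{lem_ray} and~\ref{lem_angles} now show that $\cC_2=\cC_1$ if the period exceeds $1$. Arcs of period $1$ are rotates in any case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_disc}]
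Write $\chi=\chi_{c_1,c_2}$. By (S1), $\cC'=\chi(\cC)$ is a parabolic arc, and $\chi(c_\cC(h))=c_{\cC'}(h)$. It is not a rotate of $\cC$. Indeed, if the periods of $c_1$ and $c_2$ differ, then so do those of $\cC$ and $\cC'$. Otherwise the two arcs bound the components centered at $c_1$ and $c_2$, which are not rotates. By Theorem~\ref{thm_index} and real-analyticity, $\ind_\cC$ and $\ind_{\cC'}$ agree only on a discrete set.

It remains to recall an observation from \cite[\S 8]{IM1}. Suppose that $\ind_\cC(h)>1$, and that $\chi$ is continuous at $c_\cC(h)$. Approach this parameter from the bifurcating component of twice the period. The parabolic point splits into two attracting fixed points of the return map, with multipliers $\lambda_n$ and $\overline{\lambda_n}$, and
$$\frac1{1-\lambda_n}+\frac1{1-\overline{\lambda_n}}\longrightarrow\ind_\cC(h).$$
The images under $\chi$ have the same multipliers, and converge to $c_{\cC'}(h)$. So the limit is also $\ind_{\cC'}(h)$, and $h$ belongs to the discrete set above.
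\end{proof}

\begin{remark}
Let $c_0\neq0$ and $\omega^l\neq1$. The map $\chi_{c_0}^{-1}\circ\omega^l\circ\chi_{c_0}$ permutes the arcs of the central component non-trivially. No two of these arcs are rotates, so the same proof shows that this map is discontinuous. Thus baby multicorns do not inherit the rotational symmetry of $\M$, as predicted in \cite[\S 8]{IM1}.
\end{remark}

\section{Centers Accumulating on a Parabolic Arc}\label{sec_centers}

Fix an arc $\cC\subset\partial H$ of period $k$, and put $D=d^2$. Let $U_h$ be the characteristic component of $c(h)$. There is a unique orientation-preserving homeomorphism $\gamma_h:\R/\Z\to\partial U_h$ with
$$\gamma_h(0)=z(h),\qquad f_{c(h)}^{\circ k}(\gamma_h(\theta))=\gamma_h(-d\theta).$$
For small $\theta>0$, the point $\gamma_h(\theta)$ lies in the repelling petal. Let $E(h,\theta)$ be its Ecalle height. We extend $E$ to all real $\theta>0$ by the relation $E(h,D\theta)=E(h,\theta)$.

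\begin{lemma}[Matching Heights]\label{lem_height}
The function $E$ is continuous, and real-analytic in $h$. For every $\theta>0$, the equation $E(h,\theta)=h$ has a unique solution $h=\hh(\theta)$. It depends continuously on $\theta$, and $\partial_hE(\hh(\theta),\theta)<1$.
\end{lemma}

\begin{proof}
Let $S_h$ be the cylinder $\C/\Z$ punctured at $ih$ and $\frac12-ih$. It is a four-punctured sphere, and $h\mapsto S_h$ is a regular curve in Teichm\"uller space. The attracting cylinder of $c(h)$, punctured along the critical orbit, is $S_h$. The repelling cylinder, punctured at $\gamma_h(\theta)$ and its image under $f_{c(h)}^{\circ k}$, is $S_{E(h,\theta)}$.

Fix $h_0$, and let $\mu$ be the extremal Beltrami differential that represents the tangent vector $d/dh$ at $S_{h_0}$. By uniqueness, $\mu$ is invariant under $w\mapsto\overline w+\frac12$. Spread it over the parabolic basin by the dynamics, and extend it by zero. Integrating $t\mu$ for small complex $t$ gives a holomorphic family of quasiconformal deformations of $f_{c(h_0)}^{\circ2}$. For real $t$, these are the maps $f_{c(h(t))}^{\circ2}$ with $h'(0)=1$, as in \cite[Theorem~3.2]{MNS}. The conjugacies respect the maps $\gamma_h$. This gives the stated regularity of $E$.

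Suppose that $E(h_0,\theta)=h_0$. On the repelling cylinder, $\mu$ induces a Beltrami differential $\mu'$ that represents the vector $\partial_hE\cdot d/dh$ at $S_{h_0}$. We have $|\mu'|\leq\|\mu\|_\infty$, and $\mu'$ vanishes on the open set that comes from the basin of infinity. Let $q$ span the integrable holomorphic quadratic differentials on $S_{h_0}$, with $\|q\|_1=1$. Comparing Teichm\"uller norms, we get
$$|\partial_hE|\cdot\|\mu\|_\infty=\Big|\int\mu'q\Big|<\|\mu\|_\infty.$$
So $E(h,\theta)-h$ has negative derivative at each of its zeros, and has at most one zero.

For existence, recall that the horn map at the upper end has the form $w+\eta+o(1)$, with $\im\eta=\pi(\ind_\cC(h)-1)$, and that its singular values have heights $\pm h$ (see \cite{BE1}, \cite[\S 2]{IM0}). So its inverse is univalent above height $|h|$, with values in the parabolic basin. By Koebe's $\frac14$-theorem, and the symmetry between the two ends,
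$$|E(h,\theta)|\leq|h|-\pi(\ind_\cC(h)-1)+1.$$
This is less than $|h|$ for large $|h|$. Hence a zero exists. It is unique and the sign changes there, so it is continuous in $\theta$.
\end{proof}

\begin{definition}[Transit]\label{def_transit}
A sequence $a_n\to c(h)$ in $\C\setminus\overline H$ \emph{transits to} $\theta>0$ if there are integers $N_n\to\infty$ such that:
\begin{enumerate}
\item $R_{a_n}^{\circ(N_n-j)}(a_n)\to\gamma_h(D^{-j}\theta)$ for every large $j$;
\item for every neighborhood of $z(h)$ there is $j_0$ such that, for large $n$, the neighborhood contains $R_{a_n}^{\circ j}(a_n)$ for all $j_0\leq j\leq N_n-j_0$.
\end{enumerate}
\end{definition}

\begin{lemma}[Limits of Centers]\label{lem_transit}
If a sequence converging to $c(h)$ transits to $\theta$, then $h=\hh(\theta)$. Conversely, for every $\theta>0$ there is a sequence of centers that converges to $c(\hh(\theta))$ and transits to $\theta$.
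\end{lemma}

\begin{proof}
We use Lemma~\ref{lem_gate}. For a fixed large $j$, put $w(c)=\Psi_c^{-1}(R_c^{\circ j}(c))-j$. This function extends continuously to the arc, where $\im w(c(h))=h$. Moreover, $R_c^{\circ N}(c)=\Psi_c(w(c)+N)$ for $N\geq j$, as long as $w(c)+N$ stays in the strip.

Let $a_n$ transit to $\theta$. We claim that $N_n-\ell(a_n)$ is bounded. If it tended to $-\infty$ along a subsequence, Lemma~\ref{lem_gate}(2) would contradict condition (1). If it tended to $+\infty$, Lemma~\ref{lem_gate}(1) would contradict condition (2). So we may assume that it converges to a real number. By Lemma~\ref{lem_gate}(1), the limit points in condition (1) then have height $h$. Thus $E(h,\theta)=h$.

For the converse, put $h_0=\hh(\theta)$. Replacing $\theta$ by $D^{-j}\theta$, we may assume that $\gamma_{h_0}(\theta)$ lies deep in the repelling petal. Let $\delta>0$ be small. Choose an iterated preimage $y$ of $0$ under $f_{c(h_0)}$ very close to $\gamma_{h_0}(\theta)$. Since $0$ is not periodic on $\cC$, this point has a continuation $y(c)$ near the subarc $\cC_\delta=c([h_0-\delta,h_0+\delta])$. The quasiconformal conjugacies along $\cC_\delta$ are equicontinuous, so $y(c(h))$ is uniformly close to $\gamma_h(\theta)$. By Lemma~\ref{lem_height}, we may thus assume that $h$ minus the height of $y(c(h))$ has opposite signs at the two ends of $\cC_\delta$.

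Take a thin closed topological rectangle $Q$ outside $H$ that meets $\overline H$ exactly in its side $\cC_\delta$. On $Q\setminus\cC_\delta$, consider
$$G_N(c)=w(c)+N-\Psi_c^{-1}(y(c)).$$
Its imaginary part has opposite signs on the two sides adjacent to $\cC_\delta$. Its real part is $N-\ell(c)+O(1)$. This is positive on the side opposite to $\cC_\delta$ when $N$ is large, and tends to $-\infty$ at $\cC_\delta$. By the Poincar\'e--Miranda theorem, $G_N$ has a zero. There $R_c^{\circ N}(c)=y(c)$, so $c$ is a center.

Now let $\delta\to0$, $y\to\gamma_{h_0}(\theta)$ and $N\to\infty$, with $Q$ shrinking to $c(h_0)$. By Lemma~\ref{lem_gate}, the resulting centers transit to $\theta$.
\end{proof}

\section{Straightening on The Centers}\label{sec_repair}

Throughout this section, $c_1$ and $c_2$ are centers of components $H_1$ and $H_2$ of odd periods. We assume that $\chi_{c_1,c_2}$ is uniformly continuous on the centers, and we will show that $c_2$ is a rotate of $c_1$.

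\subsection{Matching Level Sets}

\begin{lemma}\label{lem_level}
There are arcs $\cC_\nu\subset\partial H_\nu$, with functions $\hh_\nu$ as in Lemma~\ref{lem_height}, and an open interval $I\subset(0,\infty)$ such that
$$\hh_1(\theta)=\hh_1(\theta')\ \Longrightarrow\ \hh_2(\theta)=\hh_2(\theta')\qquad(\theta,\theta'\in I).$$
\end{lemma}

\begin{proof}
Let $F$ be the continuous extension of $\chi_{c_1,c_2}$ from the set of centers to its closure. Fix $\theta>0$. By Lemma~\ref{lem_transit}, there are centers $m_n$ that converge to a point $m$ on an arc of period $1$, and transit to $\theta$. By (S1), we may assume that the centers $\chi_{c_\nu}^{-1}(m_n)$ converge to a point $a_\nu\in\cR(c_\nu)$. Then $F(a_1)=a_2$.

By (S2), the hybrid conjugacies converge to a quasiconformal conjugacy between the renormalization of $f_{a_\nu}$ and $f_m$. So $\chi_{c_\nu}(a_\nu)$ has a simple parabolic fixed point. By (S1), $a_\nu$ lies on an arc $\cC_\nu\subset\partial H_\nu$. The limit conjugacy preserves orientation, and so respects the parametrizations $\gamma$. Both conditions of Definition~\ref{def_transit} are carried over by uniformly convergent conjugacies. Hence $\chi_{c_\nu}^{-1}(m_n)$ transits to $\theta$, and Lemma~\ref{lem_transit} gives
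$$F\big(c_{\cC_1}(\hh_1(\theta))\big)=c_{\cC_2}(\hh_2(\theta)).$$

For each of the finitely many pairs $(\cC_1,\cC_2)$, the set of $\theta$ satisfying this equation is closed. These sets cover $(0,\infty)$, so one of them contains an interval.
\end{proof}

We will rescale this relation, and need a form of it that survives limits.

\begin{definition}[Tied Functions]
A pair $(u_1,u_2)$ of continuous real functions on an interval is \emph{tied} if the following holds. Whenever $u_1-u_1(s')$ takes both signs on a compact interval $J$, there is $s\in J$ with $u_1(s)=u_1(s')$ and $u_2(s)=u_2(s')$.
\end{definition}

The pair $(\hh_1,\hh_2)$ is tied on $I$. The property is preserved by affine changes of $u_1$, $u_2$ and the variable. It also passes to locally uniform limits.

\subsection{Rescaling at a Repelling Fixed Point}
Consider one arc, and put $\theta_0=1/(d+1)$. The point $\gamma_h(\theta_0)$ is fixed by the anti-holomorphic return map. So its multiplier $\lambda_h$ for $R_{c(h)}$ is real, and $\lambda_h>1$. Let $L_h$ be an entire linearizing map at this point, depending analytically on $h$. There is a unique continuous injection $Y_h:\R\to\C$ with
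$$Y_h(0)=0,\qquad Y_h(Ds)=\lambda_hY_h(s),\qquad L_h(Y_h(s))=\gamma_h(\theta_0+s).$$
The map $L_h$ is locally univalent along $Y_h(\R)$. At $z(h)$, the two sides of $\partial U_h$ are tangent to the same direction, and the preimages of $z(h)$ are dense in $\partial U_h$. Therefore:
\begin{equation}\label{eq_rough}
\text{no subarc of }Y_h(\R)\text{ lies in a smooth curve.}
\end{equation}

Choose $\theta_1\in I$ and $m\geq0$ with $D^m\theta_1\equiv\theta_0\pmod1$. For $\nu=1,2$, put $h_\nu=\hh_\nu(\theta_1)$. Let $\lambda_\nu,L_\nu,Y_\nu,\gamma_\nu$ be the above objects for the parameter $c_{\cC_\nu}(h_\nu)$. Call a pair $(A_1,A_2)$ of non-zero complex numbers \emph{admissible} if $(\im(A_1Y_1),\im(A_2Y_2))$ is tied on $\R$.

\begin{lemma}\label{lem_admissible}
There is an admissible pair.
\end{lemma}

\begin{proof}
We work on $\cC_\nu$, and drop the index from $E$ and $\hh$. For $h$ near $h_\nu$ and small $s$,
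$$E(h,\theta_1+D^{-m}s)=\im\Xi_h(Y_h(s)).$$
Here $\Xi_h$ is a conformal germ at $0$, depending analytically on $h$. It is the composition of $L_h$, an inverse branch of an iterate, and the repelling Fatou coordinate.

For $s$ in a compact set, let $\widetilde h_n=\hh(\theta_1+D^{-m-n}s)$. Then $\widetilde h_n\to h_\nu$, and
$$\widetilde h_n-E(\widetilde h_n,\theta_1)=\lambda_{\widetilde h_n}^{-n}\im\big(\Xi'_{\widetilde h_n}(0)\,Y_{\widetilde h_n}(s)\big)+O\big(\lambda_{\widetilde h_n}^{-2n}\big).$$
By Lemma~\ref{lem_height}, the left side is $(\kappa+o(1))(\widetilde h_n-h_\nu)$ with $\kappa>0$. So $\widetilde h_n-h_\nu$ is exponentially small, and hence $(\lambda_{\widetilde h_n}/\lambda_\nu)^n\to1$. It follows that
$$\lambda_\nu^n(\widetilde h_n-h_\nu)\longrightarrow\im(A_\nu Y_\nu(s)),\qquad A_\nu=\Xi'_{h_\nu}(0)/\kappa,$$
locally uniformly in $s$. A limit of tied pairs is tied.
\end{proof}

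The next lemma exploits non-linearity, in the spirit of Sullivan's rigidity theorem for conformal repellers \cite{Su}.

\begin{lemma}[All Directions Are Admissible]\label{lem_directions}
There are $A_1,A_2\in\C^*$ and $b\in\R$ such that $(e^{it}A_1,e^{ibt}A_2)$ is admissible for all $t\in\R$.
\end{lemma}

\begin{proof}
Let $r\in\Z[1/D]$, with $D^nr\in\Z$. Then $L_\nu(\lambda_\nu^nY_\nu(s+r))=L_\nu(\lambda_\nu^nY_\nu(s))$. So near every $s$, there is a unique conformal germ $G_{\nu,r}$ with $Y_\nu(s+r)=G_{\nu,r}(Y_\nu(s))$. Its derivative $\kappa_\nu(r,s)$ at $Y_\nu(s)$ is continuous in $s$, and
\begin{equation}\label{eq_cocycle}
\kappa_\nu(r+r',0)=\kappa_\nu(r,r')\,\kappa_\nu(r',0).
\end{equation}
As $n\to\infty$, we have $\lambda_\nu^n(Y_\nu(r+D^{-n}s)-Y_\nu(r))\to\kappa_\nu(r,0)Y_\nu(s)$ locally uniformly. Hence admissibility is preserved under multiplication by $(\kappa_1(r,0),\kappa_2(r,0))$.

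Admissibility is a closed condition that depends only on the arguments of $A_1,A_2$. A closed subsemigroup of a torus is a group. So admissibility is preserved by the closed subgroup $\mathcal G$ of the $2$-torus generated by the pairs $(\arg\kappa_1(r,0),\arg\kappa_2(r,0))$. It suffices to show that the first projection of $\mathcal G$ is infinite. For then $\mathcal G$ contains a one-parameter subgroup $(t,bt)$, and Lemma~\ref{lem_admissible} applies.

Suppose that this projection is finite. By \eqref{eq_cocycle}, $\arg\kappa_1(1,s)$ takes finitely many values on the dense set $\Z[1/D]$, and so is constant. By \eqref{eq_rough}, the derivative of $G_{1,1}$ is then locally constant. Thus $Y_1(s+1)=\alpha Y_1(s)+\alpha'$ for all $s$, with constants $\alpha,\alpha'$.

The non-constant entire function $L_1$ is invariant under $y\mapsto\alpha y+\alpha'$, which forces $|\alpha|=1$. If $\alpha\neq1$, then $Y_1(\Z)$ is bounded, contradicting $Y_1(D^n)=\lambda_1^nY_1(1)$. If $\alpha=1$, then $Y_1(\Z[1/D])\subset\R\alpha'$, contradicting \eqref{eq_rough}.
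\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_centers}]
Rescaling the linearizing maps, we may assume that $A_1=A_2=1$ in Lemma~\ref{lem_directions}. Let $s\neq s'$, and let $\alpha\in\R$ be any argument of $Y_1(s)-Y_1(s')$. We claim that
\begin{equation}\label{eq_chords}
\arg\big(Y_2(s)-Y_2(s')\big)\equiv b\alpha\pmod\pi.
\end{equation}
Let $J$ be a small compact interval around $s$. By \eqref{eq_rough}, the branch of $\arg(Y_1(\cdot)-Y_1(s'))$ through $\alpha$ is not constant on $J$. Choose $\alpha_J$ in the interior of its range. Admissibility for $t=-\alpha_J$ gives $s_J\in J$ with $\arg(Y_2(s_J)-Y_2(s'))\equiv b\alpha_J\pmod\pi$. Shrinking $J$ proves the claim. Since $Y_2(\R)$ does not lie in a line, $b\neq0$.

For $s\neq0$, apply \eqref{eq_chords} to the pairs $(s,0)$ and $(s,D^{-n}s')$, and subtract. For large $n$ we get, with principal arguments,
$$\arg\Big(1-\lambda_2^{-n}\frac{Y_2(s')}{Y_2(s)}\Big)=b\,\arg\Big(1-\lambda_1^{-n}\frac{Y_1(s')}{Y_1(s)}\Big).$$
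Choosing $s,s'$ with $Y_1(s')/Y_1(s)\notin\R$ gives $\lambda_2\leq\lambda_1$. Choosing them with $Y_2(s')/Y_2(s)\notin\R$ gives $\lambda_1\leq\lambda_2$. So $\lambda_1=\lambda_2$, and comparing leading terms,
\begin{equation}\label{eq_ratio}
\im\frac{Y_2(s')}{Y_2(s)}=b\,\im\frac{Y_1(s')}{Y_1(s)}\qquad\text{for all }s\neq0\text{ and all }s'.
\end{equation}

Fix two values of $s$ for which the vectors $Y_2(s)$ are independent over $\R$. Then \eqref{eq_ratio} shows that $Y_2=\Lambda\circ Y_1$ for a real-linear map $\Lambda$, which is necessarily invertible. Substituting this into \eqref{eq_ratio} gives $b\,|\Lambda y|^2=\det\Lambda\cdot|y|^2$ on $Y_1(\R)$. This set does not lie in two lines, so the identity holds on $\C$. Thus $\Lambda$ is conformal or anti-conformal.

The conjugacy $\psi=\gamma_2\circ\gamma_1^{-1}$ between the two basin boundaries agrees with $L_2\circ\Lambda\circ L_1^{-1}$ near $\gamma_1(\theta_0)$. If $\Lambda$ were anti-conformal, we could apply Proposition~\ref{prop_global} to $\overline\psi$ and the complex conjugate of the second parameter. Then $\overline\psi$ would be a rotation, which is impossible because it reverses the orientation of the boundary. So $\Lambda$ is conformal, and Proposition~\ref{prop_global} gives $c_{\cC_2}(h_2)=\omega^lc_{\cC_1}(h_1)$ for some $l$. Hence $\cC_2=\omega^l\cC_1$ and $H_2=\omega^lH_1$. Each component has a unique center \cite{NS}, so $c_2=\omega^lc_1$.

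This proves the first statement of the theorem. The second follows because $\cR(c_1)$ is compact.
\end{proof}

\section{Are Baby Multicorns Topologically Distinct?}\label{sec_question}

Inou conjectured that two baby Tricorns are not homeomorphic in any way unless they are symmetric \cite[Conjecture~1.2]{In3}. The symmetries must now include complex conjugation.

\begin{question}
If $\cR(c_1)$ and $\cR(c_2)$ are homeomorphic, is $c_2$ a rotate of $c_1$ or of $\overline{c_1}$?
\end{question}

Theorem~\ref{thm_centers} gives a positive answer for homeomorphisms that match the centers combinatorially, possibly after complex conjugation. We have not proved the general case, and two steps are missing. The first is to show that an arbitrary homeomorphism sends some piece of a parabolic arc to a parabolic arc. The second is a version of Section~\ref{sec_repair} in which $\hh_1$ and $\hh_2$ are related only after an unknown change of the variable $\theta$.

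\end{document}
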